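\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
\Large\bf On the sausage parameter of a convex body:\\ an application of polynomial volume
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The size of a packing of $n$ translates of a convex body $K\subset\R^d$ is usually measured by the volume of $S+\rho K$, where $S$ is the convex hull of the translation vectors and $\rho>0$ is a parameter. When $\rho$ is small the best packings are ``sausages'', in which the translates are lined up one after another. For general bodies this was known for $\rho<1/(32d)$, and Henk and Wills have conjectured that the limiting threshold, called the ``sausage parameter'' of $K$, is bounded below by an absolute constant. We prove this conjecture: the sausage parameter is always at least $1/2$, while no constant larger than $3/4$ is possible. More precisely, sausages are the only optimal packings for every $n$ if $\rho<1/8$, and for every $n\geq n_0(\rho)$ if $\rho<1/2$, where $n_0(\rho)$ depends neither on the body nor on the dimension. The method has an analogue in set estimation. After a projection, we bound the volume function of $S$ at one radius by the empirical volume of the finite set of translation vectors, and then use its polynomial form to pass to other radii. The same method shows that, in high dimensions, the conclusion of L.~Fejes T\'oth's sausage conjecture (the case $\rho=1$) holds for uniformly convex bodies with a given modulus of convexity, including the $\ell_p$ balls with $1<p<\infty$.
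\end{abstract}

\section{Introduction}\label{sec:intro}

Let $K\subset\R^d$, $d\geq2$, be a convex body, that is, a compact convex set with non-empty interior. A finite set $\aleph_n=\{X_1,\ldots,X_n\}$ is a \textit{packing} of $K$ if the translates $X_i+K$ have disjoint interiors. If $S$ is the convex hull of $\aleph_n$ and $\mu$ is the Lebesgue measure, the ``volume function'' and the ``empirical volume function'' of the packing are
\[
V(r)=\mu(S+rK)\qquad\text{and}\qquad V_n(r)=\mu(\aleph_n+rK).
\]
Clearly $V_n\leq V$ and, by a theorem of Minkowski, $V$ is a polynomial with non-negative coefficients.

The basic problem on finite packings is to minimize $V(\rho)$ for given $K$, $n$ and $\rho>0$. When $\rho=1$ one is minimizing the volume of the convex hull of the $n$ bodies. Large values of $\rho$ favour full-dimensional clusters, whereas small values favour collinear arrangements, known as sausages. How small $\rho$ has to be is the subject of this paper.

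\medskip
\noindent\textit{The purpose of this paper}

Our main aim is to show that the answer does not depend on the dimension, as conjectured in \citet[Section 5]{hw21}. We prove that sausages are the only minimizers of $V(\rho)$
\begin{itemize}
\item[(a)] for all $d$, $K$ and $n$, if $\rho<1/8$ (Theorem \ref{th:all});
\item[(b)] for all $d$ and $K$ and all $n\geq n_0(\rho)$, if $\rho<1/2$ (Theorem \ref{th:large});
\item[(c)] for all $n$ and $\rho=1$, if $K$ is uniformly convex and $d$ is large in terms of the modulus of convexity (Theorem \ref{th:uc}).
\end{itemize}

We take the empirical volume function from \citet{ccm23}, who build on \citet{cp18}. These authors estimate the volume and the boundary measure of a set from a finite sample of its points. Since $V_n$ is a poor approximation of $V$ near the origin, they use it at radii away from zero, and rely on the polynomial form of $V$ to recover the coefficients. Our argument has two similar steps, with a packing in place of a sample and with inequalities in place of estimators. The steps are applied to the projection of the packing along a diameter, where the informative radius turns out to be $1/2$.

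\medskip
\noindent\textit{Some notation and classical facts}

We write $\mu$ for the Lebesgue measure in any dimension, $|I|$ for the length of an interval $I$, and $x_+=\max(x,0)$. The norm whose unit ball is $(K-K)/2$ is denoted by $\|\cdot\|_K$. Thus $\aleph_n$ is a packing if and only if $\|X_i-X_j\|_K\geq2$ for $i\neq j$. Also, a segment $[0,z]$ is contained in a translate of $rK$ if and only if $\|z\|_K\leq 2r$. Define
\[
A_K(z)=\mu(K+[0,z])-\mu(K),\qquad a(K)=\min\{A_K(z):\|z\|_K=2\}.
\]
The number $A_K(z)$ is the Euclidean length of $z$ times the $(d-1)$-dimensional measure of the orthogonal projection of $K$ along $z$. In particular $a(K)>0$ and $A_K(z)\geq a(K)\|z\|_K/2$ for all $z$.

A \textit{sausage} is a packing of the form $\{x,x+z,\ldots,x+(n-1)z\}$ with $\|z\|_K=2$. Its volume function is $\mu(K)r^d+(n-1)A_K(z)r^{d-1}$. We call the sausage \textit{optimal} if $A_K(z)=a(K)$.

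We will use two facts on the function $s\mapsto\mu(sQ+M)$, $s\geq0$, where $Q$ is a non-empty compact convex set and $M$ is a convex body. It is a polynomial with non-negative coefficients (Minkowski), and its logarithm is concave (Brunn--Minkowski); see \citet[Sections 5.1 and 7.1]{sch14}.

\medskip
\noindent\textit{Organization of the paper}

Section \ref{sec:back} recalls the sausage parameter and the known results about it. Statements (a) and (b) are proved in Section \ref{sec:main}, and statement (c) in Section \ref{sec:uc}. Section \ref{sec:ex} gives an example that limits any improvement of the constants, and Section \ref{sec:concl} lists what remains open. Two auxiliary lemmas are proved in Appendix A.

\section{Some background and motivation. The notion of sausage parameter}\label{sec:back}

\citet{ft75} conjectured that, for the Euclidean ball in dimension $d\geq5$, sausages minimize $V(1)$ whatever the value of $n$. The parameter $\rho$ was introduced by \citet{bhw94} in order to treat finite and infinite packings together. We refer to \citet{bor04} and \citet{hw21} for general accounts. It will be convenient to have a name for the conclusion we are after.

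\begin{definition}\label{def:sp}
A convex body $K\subset\R^d$ has the sausage property for $(n,\rho)$ if every packing of $K$ with $n$ points satisfies
\begin{equation}\label{saus}
V(\rho)\geq\mu(K)\rho^d+(n-1)a(K)\rho^{d-1},
\end{equation}
with equality only for optimal sausages.
\end{definition}

The parametric density $\delta_\rho(K,n)$ is the maximum of $n\mu(K)/V(\rho)$ over all packings with $n$ points. Along optimal sausages this quotient tends to $\rho^{1-d}\mu(K)/a(K)$. This motivates the following notion, due to \citet{bhw94}.

\begin{definition}
The sausage parameter of $K$ is
\[
\rho_s(K)=\sup\Big\{\rho>0:\ \limsup_{n\to\infty}\delta_\rho(K,n)=\rho^{1-d}\mu(K)/a(K)\Big\}.
\]
\end{definition}

The earlier results fall into three groups.
\begin{itemize}
\item[A)] \textit{Planar bodies.} For $d=2$ one has $3/4\leq\rho_s(K)\leq1$. This was proved by \citet{bhw94} for symmetric bodies, using the inequality of \citet{ol61}, and by \citet{bs98} in general.
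\item[B)] \textit{Euclidean balls.} By an analysis of Dirichlet--Voronoi cells, \citet{bhw94} proved Fejes T\'oth's conjecture in high dimensions, and \citet{bh98} reached $d\geq42$. A proof for all $d\geq5$ is presented in a recent preprint \citep{pre26}. Moreover, \citet{bhw95} showed that, for each $\rho<\sqrt2$, sausages of balls are optimal for every $n$ once $d$ is large enough.
\item[C)] \textit{Arbitrary bodies.} \citet{bhw95} proved \eqref{saus} for $\rho<1/(32d^2)$. This was extended to $\rho<1/(32d)$ by \citet[Theorem 10.1.1]{bor04}. As far as we know, the resulting inequality $\rho_s(K)\geq1/(32d)$ is the best general bound available. After stating it, \citet{hw21} put forward the conjecture that $\rho_s(K)$ is bounded below by an absolute constant.
\end{itemize}
Our main results belong to item C) and settle that conjecture. We make no use of Voronoi cells, angles or any other Euclidean notion. For this reason the argument also carries the high-dimensional results of item B) over to other norms.

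\section{Dimension-free bounds for the sausage parameter}\label{sec:main}

We first fix a normalization, which will be in force in the proofs of Theorems \ref{th:all}--\ref{th:crit} and in the auxiliary statements leading to them. The case $n=1$ is trivial, so let $n\geq2$, and let $L\geq2$ be the diameter of $\aleph_n$ in the norm $\|\cdot\|_K$. After a translation, the packing contains $0$ and $Lu$, where $\|u\|_K=1$. There is a linear functional of norm one that takes the value $1$ at $u$. Since the problem is invariant under invertible linear maps, we may assume that this functional is the last coordinate, called the \textit{height}, and that $u=(0,\ldots,0,1)$. Thus
\begin{equation}\label{height}
|x_d|\leq\|x\|_K\quad\text{for all }x\in\R^d.
\end{equation}
The heights of the points of $S$ then fill $[0,L]$, and those of the points of $K$ lie in an interval of length $2$.

A prime will denote the projection onto the first $d-1$ coordinates. The unit ball of $\|\cdot\|_{K'}$ is the projection of that of $\|\cdot\|_K$, so that
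\begin{equation}\label{quot}
\|x'\|_{K'}=\min_{\tau\in\R}\|x-\tau u\|_K.
\end{equation}
By rescaling the first $d-1$ coordinates we also assume that $\mu(K')=1$. Then $a(K)\leq A_K(2u)=2$.

Put $t=1/\rho$. Inequality \eqref{saus} becomes $\mu(tS+K)-\mu(K)\geq t(n-1)a(K)$. If $\aleph_n$ is collinear, the left-hand side equals $tL\geq2t(n-1)$. So \eqref{saus} holds in this case, with equality exactly for optimal sausages. Therefore, to establish the sausage property it is enough to prove that
\begin{equation}\label{goal}
\mu(tS+K)-\mu(K)>2t(n-1)\quad\text{whenever $\aleph_n$ is not collinear.}
\end{equation}

For $0\leq h\leq L$, let $S_h=\{x':x\in S,\ x_d=h\}$. This is a compact convex set containing the origin. Define
\[
v(s)=\mu(sS'+K'),\qquad e(s)=v(s)-1,\qquad w(s)=\int_0^L\big(\mu(sS_h+K')-1\big)\,dh.
\]
Up to the factor $s^{d-1}$, $v(s)$ is the volume function of $S'$ at radius $1/s$. By Minkowski's theorem, $v$ is convex and non-decreasing, and
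\begin{equation}\label{poly}
e(s)\geq\frac s2\,e(2),\qquad w(s)\geq\frac s2\,w(2),\qquad\text{for all }s\geq2.
\end{equation}
If $\Delta$ is the diameter of $S'$ in the norm $\|\cdot\|_{K'}$, then $S'$ contains a segment of that length, and hence
\begin{equation}\label{seg}
e(s)\geq s\,a(K')\Delta/2.
\end{equation}
In particular, $e(2)>0$ for non-collinear packings.

We will need two auxiliary lemmas, proved in Appendix A. The first one reduces \eqref{goal} to a question about $S'$. The second one controls the overlaps created by the projection.

\begin{lemma}\label{lem:fib}
For every $t>0$,
\begin{equation}\label{fibA}
\mu(tS+K)-\mu(K)\geq L\int_0^tv(s)\,ds.
\end{equation}
Moreover, for $0<s\leq t$,
\begin{equation}\label{fibB}
\mu(tS+K)-\mu(K)\geq tL+s\,w(s)+\big((t-s)L-2\big)e(s).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:over}
Let $0<r<R$, and assume that no point of $\R^d$ belongs to more than $m$ of the sets $X_i+RK$. Then no point of $\R^{d-1}$ belongs to more than
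\[
\frac{m(L+2R)}{2(R-r)}
\]
of the sets $X_i'+rK'$, $i=1,\ldots,n$.
\end{lemma}

\subsection{A lower bound for the empirical volume}

The projection of a packing is in general very far from being a packing. Still, its empirical volume at radius $1/2$ controls the number of points, with no loss at all for a sausage in the direction $u$. The proof is a second moment argument in the manner of \citet{ce52}.

\begin{proposition}\label{prop:emp}
Let $\{Y_1,\ldots,Y_N\}$ be any packing of $K$ whose heights lie in an interval of length $T\geq0$, and let $U=\bigcup_{i=1}^N(2Y_i'+K')$. Then
\begin{equation}\label{emp}
2N\leq(T+2)\,\mu(U).
\end{equation}
\end{proposition}

\begin{proof}
Put $d_{ij}=\|Y_i'-Y_j'\|_{K'}$. Fix $i$ and consider the line $Y_i+\R u$. By \eqref{quot}, for each $j$ this line contains a point $p_j$ with $\|p_j-Y_j\|_K=d_{ij}$. If $d_{ij}<1$, the segment $\{p_j+\tau u:|\tau|<1-d_{ij}\}$ lies in the open ball $\{x:\|x-Y_j\|_K<1\}$. These balls are pairwise disjoint and, by \eqref{height}, their heights lie in an interval of length $T+2$. Adding the lengths of the segments, we get
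\begin{equation}\label{line}
2\sum_{j=1}^N(1-d_{ij})_+\leq T+2.
\end{equation}

Next we check the elementary bound
\begin{equation}\label{cov}
\mu\big(K'\cap(K'+y)\big)\leq\big(1-\|y\|_{K'}/2\big)_+,\qquad y\in\R^{d-1}.
\end{equation}
Let $y\neq0$, and measure lengths with $\|\cdot\|_{K'}$. A chord of $K'$ parallel to $y$ has some length $\ell\leq2$. It meets its translate by $y$ in a set of length $(\ell-\|y\|_{K'})_+\leq\ell\,(1-\|y\|_{K'}/2)_+$. Now \eqref{cov} follows from Fubini's theorem and $\mu(K')=1$.

Let $g$ be the sum of the indicator functions of the sets $2Y_i'+K'$. Then $\int g=N$ and, by \eqref{cov} and \eqref{line},
\[
\int g^2\leq\sum_{i,j}(1-d_{ij})_+\leq N(T+2)/2.
\]
Since $g$ vanishes outside $U$, the Cauchy--Schwarz inequality gives $N^2\leq\mu(U)\int g^2$, which proves \eqref{emp}.
\end{proof}

\subsection{Packings with any number of points}

Proposition \ref{prop:emp} gives a lower bound for a single value of the polynomial $v$. Together with $v(0)=1$, this is already enough to remove the dependence on the dimension.

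\begin{theorem}\label{th:all}
If $0<\rho<1/8$, then every convex body, in every dimension $d\geq2$, has the sausage property for $(n,\rho)$ for all $n$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:emp} to $\aleph_n$. As $U\subset2S'+K'$, we obtain $2n\leq(L+2)v(2)$. Since $L\geq2$, it follows that
\[
2(n-1)\leq L+(L+2)e(2)\leq L\big(1+2e(2)\big).
\]
On the other hand, \eqref{fibA}, the convexity of $v$ and \eqref{poly} give
\[
\mu(tS+K)-\mu(K)\geq tL\,v(t/2)\geq tL\Big(1+\frac t4\,e(2)\Big).
\]
As $t>8$, and $e(2)>0$ for non-collinear packings, \eqref{goal} follows.
\end{proof}

\subsection{Packings with many points}

A factor of two was given up in the last proof by averaging $v$ over $[0,t]$, and another one in the bound $L+2\leq2L$. Both can be recovered when $n$ is large.

\begin{theorem}\label{th:large}
For every $0<\rho<1/2$ there is $n_0$, depending only on $\rho$, such that every convex body, in every dimension $d\geq2$, has the sausage property for $(n,\rho)$ for all $n\geq n_0$.
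\end{theorem}

\begin{proof}
We have $t>2$. Put $s=(t+2)/2$, so that $2<s<t$ and $s^2/2>t$. Choose first $T>0$ and then $L_0\geq2$, both depending only on $t$, such that
\begin{equation}\label{choice}
t\Big(1+\frac4T\Big)\leq\frac{s^2}{2},\qquad t\Big(1+\frac4T\Big)(2T+2)<(t-s)L_0-2.
\end{equation}
Let $\aleph_n$ be a non-collinear packing. We prove \eqref{goal} separately for long and short packings.

\medskip
(i) \textit{Assume that $L\geq L_0$.} Label the points so that their heights satisfy $0=h_1\leq\cdots\leq h_n=L$. Then
\begin{equation}\label{gaps}
2(n-1)-L=\sum_{i=1}^{n-1}\big(2-(h_{i+1}-h_i)\big).
\end{equation}
For each integer $j\geq0$, consider the terms of this sum with $jT\leq h_i<(j+1)T$. They are consecutive. Discard the last of them if it is negative, which can only increase the sum. If any terms remain, they add up to $2(n_j-1)-T_j$, where $n_j$ is the number of points involved and $T_j$ is the difference between their largest and smallest heights. These heights lie in $[jT,(j+1)T+2]$, so $T_j\leq T+2$.

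Let $U_j$ be the union of the sets $2X_i'+K'$ over those $n_j$ points, with $U_j=\emptyset$ if no terms remain. By Proposition \ref{prop:emp} and the inequality $\mu(U_j)\leq1+\mu(U_j\setminus K')$,
\begin{equation}\label{block}
2(n_j-1)-T_j\leq(T_j+2)\big(\mu(U_j)-1\big)\leq(T+4)\,\mu(U_j\setminus K').
\end{equation}

To sum over $j$, let $D=(2S'+K')\setminus K'$, and for $y\in D$ let
\[
I(y)=\{h\in[0,L]:y\in2S_h+K'\}.
\]
This is an interval, being the set of heights of the convex set $\{x\in S:y-2x'\in K'\}$. Since $K'\subset2S_h+K'$ for all $h$, we have $\mu(D)=e(2)$ and, by Fubini's theorem, $\int_D|I(y)|\,dy=w(2)$. If $y\in U_j\setminus K'$, then $I(y)$ meets $[jT,(j+1)T+2]$. For a given $y$ this happens for at most $(|I(y)|+2T+2)/T$ values of $j$. So \eqref{gaps} and \eqref{block} yield
\begin{equation}\label{count}
2(n-1)\leq L+\Big(1+\frac4T\Big)\big(w(2)+(2T+2)e(2)\big).
\end{equation}
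On the other hand, by \eqref{fibB} and \eqref{poly},
\[
\mu(tS+K)-\mu(K)\geq tL+\frac{s^2}{2}\,w(2)+\big((t-s)L_0-2\big)e(2).
\]
In view of \eqref{choice} and $e(2)>0$, this is strictly larger than $t$ times the right-hand side of \eqref{count}. Hence \eqref{goal} holds, with no condition on $n$.

\medskip
(ii) \textit{Assume that $L<L_0$.} We bound $v$ from below on both sides of $2$ and interpolate.

The sets $X_i+\frac56K$ are pairwise disjoint. By Lemma \ref{lem:over}, with $R=5/6$, $r=2/3$ and $m=1$, no point belongs to more than $3L+5$ of the sets $\frac32X_i'+K'$. Each of these sets has measure one and lies in $\frac32S'+K'$, so
\begin{equation}\label{low}
v(3/2)\geq\frac{n}{3L_0+5}.
\end{equation}

Now put $\lambda=L_0/2+1$. The $n^2$ points $\lambda X_i+X_j$ form a packing of $K$. Indeed, two of them with the same index $i$ are at distance at least $2$, and two with different indices $i$ are at distance at least $2\lambda-L\geq2$. They all lie in $(\lambda+1)S$, so Proposition \ref{prop:emp} gives
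\begin{equation}\label{high}
v(2\lambda+2)\geq\frac{2n^2}{(\lambda+1)L_0+2}.
\end{equation}

With $\theta=1/(4\lambda+1)$ we have $2=\frac32(1-\theta)+(2\lambda+2)\theta$. Since $\log v$ is concave, \eqref{low} and \eqref{high} imply that $v(2)\geq c\,n^{1+\theta}$, where $c>0$ and $\theta>0$ depend only on $L_0$. Finally, by \eqref{fibA},
\[
\mu(tS+K)-\mu(K)\geq L(t-2)v(2)\geq2(t-2)\,c\,n^{1+\theta}.
\]
This exceeds $2tn$ for all $n\geq n_0$, where $n_0$ depends only on $t$.
\end{proof}

\begin{corollary}\label{cor:main}
Every convex body $K\subset\R^d$, $d\geq2$, satisfies $\rho_s(K)\geq1/2$.
\end{corollary}

\begin{proof}
For $\rho<1/2$ and $n\geq n_0(\rho)$, the density $\delta_\rho(K,n)$ is attained by an optimal sausage. Hence it converges to $\rho^{1-d}\mu(K)/a(K)$.
\end{proof}

\section{Larger parameters: uniformly convex bodies}\label{sec:uc}

For general bodies the classical value $\rho=1$ is out of reach, as we will see in Section \ref{sec:ex}. In this section we show that it can be reached, and exceeded, under two geometric assumptions.

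\subsection{A criterion for the sausage property}

The first assumption, in the spirit of \citet{bl29}, says that the bodies of a packing can be enlarged without creating large overlaps. The second one says that no projection of $K$ resembles a cylinder; note that $a(M)=\mu(M)$ when $M$ is a cylinder.

\begin{theorem}\label{th:crit}
Let $0<\rho<R$ and $m\geq1$. There is $\sigma=\sigma(\rho,R,m)$ with the following property. Let $K\subset\R^d$, $d\geq2$, be a convex body, and assume
\begin{itemize}
\item[H1.] For every packing of $K$, no point belongs to more than $m$ of the sets $X_i+RK$.
\item[H2.] Every projection $M$ of $K$ onto a hyperplane satisfies $a(M)\geq\sigma\mu(M)$, where $M$ is regarded as a convex body in that hyperplane.
\end{itemize}
Then $K$ has the sausage property for $(n,\rho)$ for all $n$.
\end{theorem}

\begin{proof}
Both assumptions are invariant under invertible linear maps, so we may use the normalization of Section \ref{sec:main}. Then $a(K')\geq\sigma$. Let $\aleph_n$ be non-collinear, so that the diameter $\Delta$ of $S'$ is positive.

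\medskip
(i) \textit{Assume that $\Delta\leq1/2$.} By \eqref{quot}, any $x\in\R^d$ can be written as $x=z+\tau u$ with $\|z\|_K=\|x'\|_{K'}$. By \eqref{height}, $|\tau|\leq|x_d|+\|z\|_K$. Therefore
\[
\|x\|_K\leq|x_d|+2\|x'\|_{K'}.
\]
It follows that the heights of any two points of $\aleph_n$ differ by at least $2-2\Delta$. Hence $2(n-1)\leq L/(1-\Delta)\leq L(1+2\Delta)$. On the other hand, \eqref{fibA} and \eqref{seg} give
\[
\mu(tS+K)-\mu(K)\geq tL\big(1+t\sigma\Delta/4\big).
\]
So \eqref{goal} holds provided that $\sigma>8\rho$.

\medskip
(ii) \textit{Assume that $\Delta>1/2$.} Since $t>1/R$, we can choose $s,\eta>0$, depending only on $\rho$ and $R$, such that
\[
s+\eta<t\qquad\text{and}\qquad r:=\frac{1+\eta/4}{s}<R.
\]
Take a segment $J\subset S'$ of length $1/2$ in the norm $\|\cdot\|_{K'}$. Then $J\subset y+\frac14K'$ for some $y$. The sets $Z_i=sX_i'+\eta J+K'$ satisfy
\[
\mu(Z_i)\geq\eta\sigma/4,\qquad Z_i\subset(s+\eta)S'+K',\qquad Z_i\subset\eta y+s(X_i'+rK').
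\]
By the last inclusion, H1, Lemma \ref{lem:over} and $L\geq2$, no point belongs to more than $mL(1+R)/(2(R-r))$ of them. Consequently,
\[
v(s+\eta)\geq\frac{\eta(R-r)}{2m(1+R)}\cdot\frac{\sigma n}{L}.
\]
By \eqref{fibA}, $\mu(tS+K)-\mu(K)\geq L(t-s-\eta)\,v(s+\eta)\geq c\,\sigma n$, where $c>0$ depends only on $\rho$, $R$ and $m$. So \eqref{goal} holds provided that $\sigma\geq2t/c$.
\end{proof}

\subsection{Some bodies that fulfil H1 and H2}

Let $\omega:(0,2]\to(0,1)$ be any function. We say that a convex body $K=-K$ is \textit{uniformly convex with modulus} $\omega$ if, for all $\eps\in(0,2]$,
\[
x,y\in K,\quad\|x-y\|_K\geq\eps\quad\Longrightarrow\quad\big\|(x+y)/2\big\|_K\leq1-\omega(\eps).
\]
For $1<p<\infty$, the unit balls $B_p^d$ of the $\ell_p$ norms on $\R^d$ are uniformly convex with a modulus that depends only on $p$; see \citet{cl36}.

\begin{theorem}\label{th:uc}
\leavevmode
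\begin{itemize}
\item[(i)] For every $\omega$ there is $R>1$ such that the following holds for each $0<\rho<R$, and in particular for $\rho=1$. If $d\geq d_0(\omega,\rho)$, every body $K\subset\R^d$ that is uniformly convex with modulus $\omega$ has the sausage property for $(n,\rho)$ for all $n$.
\item[(ii)] Let $1<p<\infty$ and $0<\rho<R_p:=2^{\min(1/p,\,1-1/p)}$. If $d\geq d_0(p,\rho)$, then $B_p^d$ has the sausage property for $(n,\rho)$ for all $n$.
\end{itemize}
\end{theorem}

\begin{proof}
We first show that, given $\omega$ and $\sigma$, assumption H2 holds for all large $d$. Let $d\geq3$, let $M$ be a projection of $K$ onto a hyperplane, and let $\|z\|_M=1$. Choose coordinates in that hyperplane so that $z$ is the last basis vector, and let $N\subset\R^{d-2}$ be the projection of $M$ along $z$. Then $A_M(2z)=2\mu(N)$.

Suppose that the chord of $M$ over a point $y\in N$ has length at least $\eps$. Its endpoints are the projections of two points of $K$, which are at distance at least $\eps$ in the norm $\|\cdot\|_K$. Their midpoint lies in $(1-\omega(\eps))K$, so $y\in(1-\omega(\eps))N$. As all chords have length at most $2$,
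\[
\mu(M)\leq\Big(\eps+2\big(1-\omega(\eps)\big)^{d-2}\Big)\mu(N).
\]
Taking $\eps=\min(1,1/\sigma)$ and then $d$ large, we obtain $A_M(2z)\geq\sigma\mu(M)$, as required. It remains to check H1 with constants independent of $d$.

\medskip
(i) Choose $1<R\leq2$ with $1/R>1-\omega(1/2)$. We claim that H1 holds with $m=2$. Otherwise, after a translation, $RK$ would contain three points $X_1,X_2,X_3$ of a packing. For $j=2,3$, the midpoint of $X_1/R$ and $-X_j/R$ has norm at least $1/R$, which forces $\|X_1+X_j\|_K<R/2$. But then $\|X_2-X_3\|_K<R\leq2$, a contradiction. Theorem \ref{th:crit} now applies.

\medskip
(ii) We use a standard inequality; see, e.g., \citet{ww75}. If $\xi,\tilde\xi$ are independent and identically distributed, then
\[
\big(\mathbb E|\xi-\tilde\xi|^p\big)^{1/p}\leq\frac{2}{R_p}\big(\mathbb E|\xi|^p\big)^{1/p}.
\]
Indeed, the linear map $\xi\mapsto\xi-\tilde\xi$ has norm at most $2$ for $p=1,\infty$ and at most $\sqrt2$ for $p=2$, and the Riesz--Thorin theorem gives the other cases.

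Fix $R\in(\rho,R_p)$ and suppose that $RB_p^d$ contains $k$ points of a packing. Apply the inequality to each coordinate of a point chosen uniformly among them, and add the $p$-th powers. This gives $2^p(1-1/k)\leq(2R/R_p)^p$. Hence H1 holds with $m=(1-(R/R_p)^p)^{-1}$, and Theorem \ref{th:crit} applies again.
\end{proof}

\begin{remark}
For $p=2$, the inequality \eqref{saus} given by part (ii) is the theorem of \citet{bhw95} quoted in Section \ref{sec:back}, with the same range $\rho<\sqrt2$. The contribution here is the extension to $p\neq2$ and to general uniformly convex bodies.
\end{remark}

\section{On the size of the constants. An example}\label{sec:ex}

The obstructions that occur in the plane (see item A) in Section \ref{sec:back}) persist in higher dimensions. In particular, the general bounds of Section \ref{sec:main} cannot approach $1$ as $d$ grows.

\begin{proposition}\label{prop:ex}
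Let $d=2$ or $d\geq4$, and let $K=\Sigma_2\times\Sigma_{d-2}$, where $\Sigma_k$ is a $k$-dimensional simplex and the second factor is omitted if $d=2$. Then \eqref{saus} fails for $n=3$ and every $\rho>1/2$. Moreover, $\rho_s(K)\leq3/4$.
\end{proposition}

\begin{proof}
For a polytope, $A_K(z)$ is the sum over the facets of their area times $\langle z,\nu\rangle_+$, where $\nu$ is the outer unit normal. Let $z_0,\ldots,z_k$ be the increments along $z$ of the barycentric coordinates of $\Sigma_k$. They add up to zero and $\|z\|_{\Sigma_k}=\sum_i|z_i|$. Therefore
\[
A_{\Sigma_k}(z)=k\,\mu(\Sigma_k)\sum_i(-z_i)_+=\frac k2\,\mu(\Sigma_k)\,\|z\|_{\Sigma_k}.
\]
For the product we get
\[
A_K(x,y)=\mu(K)\Big(\|x\|_{\Sigma_2}+\frac{d-2}{2}\|y\|_{\Sigma_{d-2}}\Big),\qquad\|(x,y)\|_K=\max\big(\|x\|_{\Sigma_2},\|y\|_{\Sigma_{d-2}}\big).
\]
Thus $a(K)=2\mu(K)$.

The three vertices of $\Sigma_2\times\{0\}$ form a packing with $V(\rho)=(1+\rho)^2\rho^{d-2}\mu(K)$. The right-hand side of \eqref{saus} is $(\rho^2+4\rho)\rho^{d-2}\mu(K)$, which is larger when $\rho>1/2$.

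Now take $\Sigma_2$ with vertices $(0,0)$, $(1,0)$, $(0,1)$. The lattice generated by $(1/2,1/2)$ and $(1,-1/2)$ has determinant $\frac32\mu(\Sigma_2)$. It has no non-zero point in the interior of $\Sigma_2-\Sigma_2=\{x:|x_1|,|x_2|,|x_1+x_2|\leq1\}$. So its points in a large disc of $\R^2\times\{0\}$ form a packing of $K$, with $V(\rho)=(\frac32+o(1))\,n\rho^{d-2}\mu(K)$. Hence $\limsup_n\delta_\rho(K,n)\geq\frac23\rho^{2-d}$, and this exceeds the sausage density $\frac12\rho^{1-d}$ when $\rho>3/4$.
\end{proof}

\section{Some conclusions}\label{sec:concl}

Sausages are optimal in a range of parameters that depends neither on the body nor on the dimension. By Corollary \ref{cor:main} and Proposition \ref{prop:ex}, for every $d\geq4$,
\[
\frac12\leq\inf_{K\subset\R^d}\rho_s(K)\leq\frac34,
\]
whereas the previous lower bound was $1/(32d)$. The proofs never estimate the mixed volumes one by one. They bound the volume function at a few radii, using finitely many points of $S$, and rely on its polynomial and log-concave form for the other radii.

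We have not determined the best constants. The largest threshold valid for all $K$, $d$ and $n$ lies between $1/8$ and $1/2$, and the infimum of the sausage parameter lies between $1/2$ and $3/4$. We expect the upper values to be the correct ones. Our argument uses the minimality of $a(K)$ only in the direction of a diameter, and a sharp result will probably have to use several directions at once.

\citet{hw21} also ask whether the critical parameter, above which the limiting density is that of the best infinite packing, is bounded above by an absolute constant. That question is not addressed here.

\appendix

\section{Proofs of Lemmas \ref{lem:fib} and \ref{lem:over}}

\begin{proof}[Proof of Lemma \ref{lem:fib}]
For a compact convex set $C\subset\R^d$ and $y\in C'$, let $\ell_C(y)$ be the length of the segment $\{x\in C:x'=y\}$, so that $\mu(C)=\int_{C'}\ell_C$. We add these segments as in the classical proofs of the Brunn--Minkowski inequality.

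Since $S$ is convex and contains $[0,Lu]$, for $0\leq s\leq t$ we have
\[
tS+K\supset(sS+K)+[0,(t-s)Lu].
\]
Therefore
\begin{equation}\label{chord}
\ell_{tS+K}(y)\geq(t-s)L+\ell_{sS+K}(y)\quad\text{for all }y\in sS'+K'.
\end{equation}
Taking $s=0$ and integrating over $K'$ gives
\begin{equation}\label{core}
\int_{K'}\ell_{tS+K}\geq tL+\mu(K).
\end{equation}

Put $D_s=(sS'+K')\setminus K'$. As $0\in S'$, these sets increase with $s$, and $\mu(D_s)=e(s)$. For $y\in D_t$, let $s(y)$ be the least $s$ such that $y\in D_s$. By \eqref{chord} and Fubini's theorem,
\[
\int_{D_t}\ell_{tS+K}\geq L\int_{D_t}\big(t-s(y)\big)\,dy=L\int_0^te(s)\,ds.
\]
Adding \eqref{core}, we obtain \eqref{fibA}.

To prove \eqref{fibB}, fix $s$. For $y\in D_s$, let $I_s(y)=\{h\in[0,L]:y\in sS_h+K'\}$. This is a non-empty compact interval, being the set of heights of the compact convex set $\{x\in S:y-sx'\in K'\}$. Since $0\in S_h$ for every $h$, Fubini's theorem gives $\int_{D_s}|I_s(y)|\,dy=w(s)$.

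The endpoints of $I_s(y)$ provide $x,\bar x\in S$ and $z,\bar z\in K$ such that $x_d-\bar x_d=|I_s(y)|$ and both $sx+z$ and $s\bar x+\bar z$ project onto $y$. As $|z_d-\bar z_d|\leq2$, we get $\ell_{sS+K}(y)\geq s|I_s(y)|-2$. So, by \eqref{chord},
\[
\int_{D_s}\ell_{tS+K}\geq s\,w(s)+\big((t-s)L-2\big)e(s).
\]
Adding \eqref{core} once more, we obtain \eqref{fibB}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:over}]
Since $\|2u\|_K=2$, the body $K$ contains a segment $z+[0,2u]$. Fix $y\in\R^{d-1}$, and let $k$ be the number of indices $i$ such that $y\in X_i'+rK'$. For each of them there is $p_i\in X_i+rK$ with $p_i'=y$, and
\[
p_i+(R-r)\big(z+[0,2u]\big)\subset X_i+RK.
\]
These $k$ segments have length $2(R-r)$, and all of them lie on the line $\{x:x'=y+(R-r)z'\}$. They are contained in $S+RK$, whose heights lie in an interval of length $L+2R$. By assumption, no point is covered by more than $m$ of them. Therefore $2k(R-r)\leq m(L+2R)$.
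\end{proof}

\end{document}
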